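# Connection graphs and continua of connecting orbits for two ill-posed gradient equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg, Gameiro, Lessard and Van der Vorst forced 3 connecting orbits for a nonlinear Cauchy–Riemann equation and 35 travelling waves for the Allen–Cahn equation in a square cylinder. We determine all connections of the Cauchy–Riemann equation, for every dissipative nonlinearity with hyperbolic equilibria. For the travelling wave problem we replace the 35 waves by a family of dimension at least 12, at every speed. On a strip we determine the whole connection graph for all speeds and parameters.

## 1. Introduction

We study bounded solutions, defined for all $t\in\mathbb R$, of

$$u_t=v_x+f(x,u),\qquad v_t=v-u_x,\qquad v(t,0)=v(t,\pi)=0, \tag{CR}$$

and of

$$u_{tt}-cu_t+\Delta u+\psi(u)=0\ \text{ on }\mathbb R\times(0,\pi)^d,\qquad \partial_\nu u=0. \tag{TW}$$

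Here $\psi(u)=\lambda(u-u^3)$ and $c,\lambda>0$. Both initial value problems are ill-posed.

A *connecting orbit* $a\to b$ is a bounded solution, taken modulo translation in $t$, that tends to distinct equilibria $a$ and $b$ as $t\to-\infty$ and $t\to+\infty$. If one exists, we call $(a,b)$ a *connected pair*.

### Previous results

Fiedler, Scheel and Vishik [2] and Bakker, van den Berg and Vandervorst [3] showed that $2k$ hyperbolic equilibria force $k$ travelling waves. Van den Berg, Gameiro, Lessard and Van der Vorst [1] combined such forcing with computer-assisted index computations. To my knowledge, their results are the best available for these two problems:

* **[1, Theorem 1.1].** For $f=\psi$ and $\lambda=6$, (CR) has at least 7 equilibria and at least 3 connecting orbits.
* **[1, Theorem 1.2].** For $d=2$ and $\lambda=12$, (TW) has at least 71 equilibria and, for every $c>0$, at least 35 connecting orbits.

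These theorems do not say which pairs are connected. The third example in [1] is a well-posed parabolic equation, which we do not discuss.

More is known in special regimes. Monotone fronts are constructed in [4], and fast waves can be compared with parabolic dynamics [5, 6]. For Dirichlet conditions, one pair $\pm u$ of slow waves is found in [7]. Floer trajectories of index difference one are described by heat flow in an adiabatic limit [8], and combinatorially on surfaces [9].

### New results for (CR)

Let $f$ be smooth on $[0,\pi]\times\mathbb R$, with $uf(x,u)<0$ for $|u|\ge M$. The equilibria of (CR) are the pairs $(w,w')$ where $w''+f(x,w)=0$ with Neumann conditions. We identify $(w,w')$ with $w$.

Let $i(w)$ be the number of positive Neumann eigenvalues of $\partial_x^2+f_u(x,w)$. Call $w$ *hyperbolic* if $0$ is not an eigenvalue. Write $\operatorname{sc}$ for the number of sign changes. Two equilibria $a\ne b$ are *adjacent* if no equilibrium $w$ with $w(0)$ strictly between $a(0)$ and $b(0)$ satisfies
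$$\operatorname{sc}(a-w)=\operatorname{sc}(b-w)=\operatorname{sc}(a-b).$$

**Theorem A.** *Suppose that all equilibria are hyperbolic. Let $a\neq b$ be equilibria and put $m=i(a)-i(b)$.*

1. *Every bounded solution of (CR) is an equilibrium or a connecting orbit. The linearization along every connecting orbit is surjective.*
2. *A connecting orbit $a\to b$ exists if and only if $m>0$ and $a,b$ are adjacent.*
3. *In that case $(u,v)\mapsto(u(1,0),\dots,u(m,0))$ maps the solutions from $a$ to $b$ homeomorphically onto an open subset of $\mathbb R^m$. If $m=1$, there is exactly one connecting orbit.*

Thus the Floer complex of (CR) needs no perturbation, and its boundary operator is explicit. Over $\mathbb Z_2$, $\partial a$ is the sum of the equilibria of index $i(a)-1$ adjacent to $a$.

Now let $f=\psi$ and $(n-1)^2<\lambda\le n^2$. By the classical Chafee–Infante analysis [10, 11], the equilibria are
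$$\pm w_0,\ \dots,\ \pm w_{n-1},\qquad w_n:=0,$$
and $i(\pm w_j)=j$. For $j<n$, $w_j$ has $j$ zeros. All are hyperbolic, except $0$ when $\lambda=n^2$.

**Corollary B.** *For $f=\psi$ and $(n-1)^2<\lambda<n^2$, (CR) has exactly $2n^2$ connected pairs, namely all $(a,b)$ with $i(a)>i(b)$. For $\lambda=6$ there are exactly 18. Ten carry a single orbit, six carry a one-parameter family, and two carry a two-parameter family.*

### New results for (TW)

Dimension means covering dimension, with $\dim\emptyset=-1$. The next theorem has no hyperbolicity or transversality hypothesis.

**Theorem C.** *Let $d\ge1$ and $c,\lambda>0$. Let $n$ be the number of Neumann eigenvalues of $-\Delta$ below $\lambda$, counted with multiplicity.*

1. *The connecting orbits of (TW) that start at $0$ form a compact space of dimension at least $n-1$. They end at no fewer than $2n$ distinct equilibria.*
2. *If $d=1$, the connected pairs are exactly the $2n^2$ pairs $(\pm w_j,\pm w_k)$ with $0\le k<j\le n$ and independent signs. The orbits joining such a pair form a space of dimension at least $j-k-1$.*

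Part 2 shows that the number $2n$ in part 1 is sharp. For $n\ge2$, part 1 gives continuum many waves at every speed.

**Theorem D.** *Let $d=2$, $\lambda=12$ and $c>0$.*

1. *(TW) has a compact family of connecting orbits of dimension at least 12, and at least 94 connected pairs.*
2. *Combining this with [1, Theorem 1.2], there are at least 77 equilibria and at least 108 connected pairs.*

Only Theorem D(2) relies on a computer-assisted result. We do not determine the full connection graph on the square.

### Sources of the methods

Section 2 uses winding numbers as in [16], automatic transversality in the spirit of [11, 12, 17], Floer's gluing argument [18], and the adiabatic family of [8]. The point is that transversality holds along the *whole* family, so no connection can appear or disappear.

Section 3 is a Lusternik–Schnirelmann argument. Related conclusions for semiflows were obtained with the Conley index in [19]. Section 4 uses truncated cylinders as in [4], and an inequality between action and energy like that in [20].

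## 2. Proof of Theorem A

For $0\le\varepsilon\le1$ consider
$$u_t=v_x+f(x,u),\qquad \varepsilon v_t=v-u_x,\qquad v(t,0)=v(t,\pi)=0. \tag{$P_\varepsilon$}$$
Then $(P_1)$ is (CR), and $(P_0)$ is $u_t=u_{xx}+f(x,u)$ with Neumann conditions. The equilibria do not depend on $\varepsilon$. They form a compact set and are hyperbolic, so there are finitely many. Let $\mathcal M_\varepsilon(a,b)$ be the set of bounded solutions $z=(u,v)$ from $a$ to $b$.

We use two published facts about $(P_0)$.

* **(F1)** Stable and unstable manifolds intersect transversally. Equivalently, the linearization along each connecting orbit is surjective (Henry [11], Angenent [12]).
* **(F2)** $\mathcal M_0(a,b)\neq\emptyset$ if and only if $i(a)>i(b)$ and $a,b$ are adjacent (Fiedler–Rocha [13], Wolfrum [14]; see [15, Theorem 1.1]). For $f=\psi$ this holds if and only if $i(a)>i(b)$ [11, 15].

### 2.1 Preliminaries

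Extend $u$ and $f$ evenly, and $v$ oddly, to $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$. The extended $f$ is Lipschitz in $x$. For $\varepsilon>0$ and $s=t/\sqrt\varepsilon$ we have
$$(\partial_s+\mathrm i\partial_x)(u+\mathrm i\sqrt\varepsilon\,v)=\sqrt\varepsilon f+\mathrm iv. \tag{1}$$
So a bounded solution is uniformly locally in $W^{2,p}$ for all $p<\infty$.

Eliminating $v$ gives, also for $\varepsilon=0$,
$$\varepsilon u_{tt}+u_{xx}-(1+\varepsilon f_u)u_t+f=0.$$
By Schauder estimates, some limit of translates of $u$ solves this equation and attains the value $\sup u$. At that point $f\ge0$. Arguing likewise for $\inf u$, we get $|u|\le M$.

We may therefore modify $f$ for large $|u|$, keeping the sign condition, so that $f_u$ and $f_{uu}$ are bounded. Interior estimates then show that a distributional solution which is uniformly locally $L^2$ is a bounded classical solution.

With $F_u=f$, the action $\mathcal A=\int_0^\pi(vu_x-\frac12v^2-F)\,dx$ satisfies
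$$\frac{d\mathcal A}{dt}=-\|u_t\|_2^2-\varepsilon\|v_t\|_2^2. \tag{2}$$
Hence the limit sets of a bounded solution consist of equilibria. Being connected, they are single points. Every nonconstant bounded solution is thus a connecting orbit. It dissipates at least $\hbar$, the least positive difference between actions of equilibria.

For $\varepsilon>0$, let $H=L^2\times L^2$ with squared norm $\|\xi\|_2^2+\varepsilon\|\eta\|_2^2$. For a continuous function $q(x)$ put
$$A_q(\xi,\eta)=\big(\eta_x+q\xi,\ (\eta-\xi_x)/\varepsilon\big),\qquad \text{with domain }\mathcal D=H^1\times H^1_0 .$$
For $\varepsilon=0$ we drop the second component and take $H=L^2$ and $A_q=\partial_x^2+q$ on its Neumann domain $\mathcal D$. In both cases $A_q$ is self-adjoint with compact resolvent. For an equilibrium $w$, write $A_w$ for $A_{f_u(\cdot,w)}$. It is invertible by hyperbolicity. Put
$$X=H^1(\mathbb R;H)\cap L^2(\mathbb R;\mathcal D).$$
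This space embeds in $L^4$ of the strip.

Fix $\bar u=(1-\chi(t))a+\chi(t)b$, where $\chi$ is smooth, $0$ for $t\le-1$ and $1$ for $t\ge1$. Put $\bar z=(\bar u,\bar u_x)$. Define $\mathcal F:\bar z+X\to L^2(\mathbb R;H)$ by
$$\mathcal F(z)=\big(u_t-v_x-f,\ v_t-(v-u_x)/\varepsilon\big),$$
or by $\mathcal F(u)=u_t-u_{xx}-f$ if $\varepsilon=0$. Since $X\subset L^4$, this map has the Lipschitz derivative
$$D_z=\partial_t-A_{f_u(\cdot,u(t))}.$$

**Lemma 1.** $\mathcal M_\varepsilon(a,b)=\mathcal F^{-1}(0)$.

*Proof.* A zero of $\mathcal F$ is bounded by regularity, and its limits must be $a$ and $b$.

Conversely, let $z\in\mathcal M_\varepsilon(a,b)$ and $y=z-b$. Then $y_t=A_by+B(t)y$ with $\|B(t)\|\to0$ as $t\to\infty$. Let $P_\pm$ be the positive and negative spectral projections of $A_b$. For some $\kappa>0$ and all large $t$,
$$\tfrac{d}{dt}\big(\|P_+y\|^2-\|P_-y\|^2\big)\ge\kappa\|y\|^2 .$$
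So $y$ is square integrable near $+\infty$. The same holds for $y_t$ by (2), and hence for $A_by$. The other end is identical. ∎

We give $\mathcal M_\varepsilon(a,b)$ the topology of $\bar z+X$.

### 2.2 Counting zeros

In this subsection $\varepsilon>0$. In the eigenvalue equation $A_q(\xi,\eta)=\mu(\xi,\eta)$, write $\xi+\mathrm i\eta=re^{-\mathrm i\theta}$ with $\theta(0)=0$. Then
$$\theta_x=(1-\varepsilon\mu)\sin^2\theta+(q-\mu)\cos^2\theta .$$
As a function of $\mu$, the angle $\theta(\pi;\mu)$ decreases strictly from $+\infty$ to $-\infty$. So the eigenvalues are the numbers $\mu_j$, $j\in\mathbb Z$, defined by $\theta(\pi;\mu_j)=j\pi$. They are simple and depend continuously on $q$. The $j$-th eigenfunction vanishes nowhere and has clockwise winding number $j$ on $\mathbb T$.

At $\mu=0$, $\theta$ is the usual Prüfer angle of $\xi''+q\xi=0$. Sturm's oscillation theorem therefore gives, for $A_w$,
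$$\mu_j>0\iff j<i(w). \tag{3}$$

**Lemma 2.** *Let $q(t,x)$ be bounded and Lipschitz. Suppose that $\|q(t)-f_u(\cdot,a)\|_\infty$ tends to zero and is square integrable at $-\infty$, and that the same holds with $b$ at $+\infty$. Let $\zeta=(\xi,\eta)\not\equiv0$ be a bounded solution of $\zeta_t=A_{q(t)}\zeta$. Then the number $N$ of zeros of $\zeta$ in $\mathbb R\times\mathbb T$ satisfies*
$$0\le N\le i(a)-i(b)-1 .$$

*Proof.* As in (1), $\zeta$ solves a linear Cauchy–Riemann equation and lies in $W^{2,p}_{\rm loc}$. By the Carleman similarity principle [21], its zeros are isolated and have positive local degree. So the clockwise winding number $W(t)$ of $\zeta(t,\cdot)$ is defined outside a discrete set of times. For $t_1<t_2$, the difference $W(t_1)-W(t_2)$ is at least the number of zeros between these times.

It suffices to show that $W\ge i(b)$ along a sequence $t\to+\infty$, and that $W\le i(a)-1$ along a sequence $t\to-\infty$. We use the Agmon–Nirenberg quotient. Write $A_{q(t)}=A_b+B(t)$ and put
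$$e=\zeta/\|\zeta\|,\qquad \Lambda=\langle A_be,e\rangle,\qquad \rho=(A_b-\Lambda)e .$$
Then
$$\Lambda'=2\|\rho\|^2+2\langle\rho,Be\rangle\ge\|\rho\|^2-\|B\|^2,\qquad (\log\|\zeta\|)'=\Lambda+\langle Be,e\rangle .$$
By the first relation, $\Lambda$ has a limit $\mu\in(-\infty,\infty]$ as $t\to+\infty$. By the second relation and boundedness, $\mu\le0$. The first relation now shows that $\|\rho\|^2$ is integrable at $+\infty$.

Choose $t_\nu\to\infty$ with $\rho(t_\nu)\to0$. As the resolvent is compact, a subsequence of $e(t_\nu)$ converges in $\mathcal D$, hence uniformly, to an eigenfunction of $A_b$ with eigenvalue $\mu\le 0$. By (3), $W(t_\nu)\ge i(b)$ eventually along this subsequence.

At $-\infty$ the same computation with $A_a$ gives a limit $\mu\in[-\infty,\infty)$, and boundedness gives $\mu\ge0$. Again $\mu$ is an eigenvalue, so $\mu>0$. By (3), $W\le i(a)-1$ along a sequence. ∎

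**Proof of parts 1 and 3, for every $\varepsilon\in(0,1]$.** Let $z\in\mathcal M_\varepsilon(a,b)$. By Lemma 1 and the embedding $\mathcal D\subset C^0$, Lemma 2 applies to $q=f_u(x,u)$. Taking $\zeta=z_t$ gives $m=i(a)-i(b)\ge1$.

By the spectral flow theorem [22], $D_z$ is Fredholm. Its index is the net number of eigenvalues that pass from positive to negative, which is $m$ by (3).

An element $\zeta$ of the cokernel solves $\zeta_t=-A_{q(t)}\zeta$, and it is bounded by regularity. If $\zeta\ne0$, Lemma 2 applies to $\zeta(-t)$ with $a$ and $b$ interchanged. This gives $-m\ge1$, a contradiction. Hence $D_z$ is surjective, and $\mathcal M_\varepsilon(a,b)$ is an $m$-manifold.

The difference of two distinct elements $z^1,z^2\in\mathcal M_\varepsilon(a,b)$ satisfies the hypotheses of Lemma 2 with
$$q=\int_0^1f_u\big(x,su^1+(1-s)u^2\big)\,ds .$$
So it has at most $m-1$ zeros. Since $v^1=v^2=0$ at $x=0$, the evaluation map in part 3 is injective. It is continuous by elliptic estimates, and therefore an open embedding by invariance of domain.

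If $m=1$, then $z_t$ has no zeros, so $u_t(t,0)\neq0$. Thus $u(\cdot,0)$ is a bijection onto the open interval between $a(0)$ and $b(0)$. By injectivity of the evaluation map, any two solutions are translates of each other. ∎

### 2.3 Transitivity

By (F1) and Section 2.2, $D_z$ is surjective along every connecting orbit, for every $\varepsilon\in[0,1]$.

**Lemma 3.** *Let $\varepsilon\in[0,1]$. If $\mathcal M_\varepsilon(a,w)$ and $\mathcal M_\varepsilon(w,b)$ are nonempty, then so is $\mathcal M_\varepsilon(a,b)$.*

*Proof.* Take $z^1$ and $z^2$ in these two sets. Put
$$y_1=z^1(\cdot+2R)-w,\qquad y_2=z^2(\cdot-2R)-w,\qquad z_R=w+y_1+y_2 .$$
Pointwise $|\mathcal F(z_R)|\le C|y_1||y_2|$, so $\mathcal F(z_R)\to0$ in $L^2$ as $R\to\infty$.

Let $Q_j$ be right inverses of $D_j=D_{w+y_j}$, with norms independent of $R$. Choose cutoffs with $\chi_1^2+\chi_2^2=1$ and $|\chi_j'|\le C/R$, such that $\chi_1=0$ for $t\ge R$ and $\chi_2=0$ for $t\le-R$. Then
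$$D_{z_R}\sum_j\chi_jQ_j\chi_j=I+\sum_j\big(\chi_j'+\chi_j(D_{z_R}-D_j)\big)Q_j\chi_j=I+o(1),$$
because $y_{3-j}\to0$ uniformly on the support of $\chi_j$. So $D_{z_R}$ has uniformly bounded right inverses $Q_R$. Since $z\mapsto D_z$ is Lipschitz, the contraction principle solves $\mathcal F(z_R+Q_Rh)=0$ for large $R$. ∎

### 2.4 Independence of $\varepsilon$

We show that
$$J=\{\varepsilon\in[0,1]:\mathcal M_\varepsilon(a,b)\ne\emptyset\}$$
is open and closed in $[0,1]$. Together with (F2), this proves part 2 and Corollary B.

**$J$ is open.** We rewrite the equation so that $\varepsilon=0$ is no longer singular. For $z=\bar z+(\xi,\eta)$, problem $(P_\varepsilon)$ reads
$$\xi_t+\xi-\eta_x=\mathcal N(\xi),\qquad \varepsilon\eta_t-\eta+\xi_x=-\varepsilon\bar u_{tx},$$
where $\mathcal N(\xi)=\xi+f(x,\bar u+\xi)+\bar u_{xx}-\bar u_t$.

Let $Y=L^2\cap L^4$ on the strip. The map $\mathcal N:Y\to L^2$ is $C^1$. For a given value of $\mathcal N$, the linear system is uniquely solvable in $X$, because $A_{q}$ is invertible for $q\equiv-1$. Expand $\xi$ in $e^{\mathrm i\tau t}\cos kx$ and $\eta$ in $e^{\mathrm i\tau t}\sin kx$. Then $\mathcal M_\varepsilon(a,b)$ corresponds to the zeros in $Y$ of
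$$\Phi(\varepsilon,\xi)=\xi-G_\varepsilon\mathcal N(\xi)-\tilde G_\varepsilon\bar u_{txx}.$$
Here $G_\varepsilon$ and $\tilde G_\varepsilon$ are the Fourier multipliers
$$\frac{1-\mathrm i\varepsilon\tau}{s_\varepsilon}\quad\text{and}\quad\frac{\varepsilon}{s_\varepsilon},\qquad s_\varepsilon=1+k^2+\varepsilon\tau^2+\mathrm i(1-\varepsilon)\tau .$$

Uniformly in $\varepsilon\in[0,1]$, we have $1+k^2+\varepsilon\tau^2+|\tau|\le C|s_\varepsilon|$. Also $\varepsilon k|\tau|\le k^2+\varepsilon\tau^2$. So both multipliers are bounded by $C/(1+k+|\tau|)$.

The two operators are therefore uniformly bounded from $L^2$ to $H^1$, and norm continuous in $\varepsilon$ from $L^2$ to $L^2$. By the inequality $\|h\|_4^2\le C\|h\|_2\|h\|_{H^1}$, they are norm continuous from $L^2$ to $Y$. Hence $\Phi$ and $\Phi_\xi$ are continuous on $[0,1]\times Y$.

At a zero, $\Phi_\xi=I-G_\varepsilon p$ with $p=1+f_u(x,u)$. Given $h\in Y$, use a bounded right inverse to solve $D_z(\xi_1,\eta_1)=(ph,0)$. Then $\xi_1=G_\varepsilon p(\xi_1+h)$, so $\Phi_\xi(h+\xi_1)=h$. Thus $\Phi_\xi$ has a bounded right inverse. The implicit function theorem with a continuous parameter shows that $J$ is open.

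**$J$ is closed.** Let $\varepsilon_\nu\to\varepsilon$ and $z_\nu\in\mathcal M_{\varepsilon_\nu}(a,b)$. We have $|u_\nu|\le M$, and the total dissipation in (2) equals $\mathcal A(a)-\mathcal A(b)$.

The relations $v_x=u_t-f$, $v(t,0)=0$ and $u_x=v-\varepsilon_\nu v_t$ now bound $v_\nu$ in $L^2$ and $u_\nu$ in $H^1$, uniformly on unit time intervals. So every sequence of translates has a subsequence along which $u_\nu$ converges in $C_{\rm loc}(\mathbb R;L^2)$ and $v_\nu$ converges weakly in $L^2_{\rm loc}$. The limit is a bounded solution of $(P_\varepsilon)$.

Consider families of times $t_\nu^1<\dots<t_\nu^\ell$, with gaps tending to infinity, such that along a subsequence the translates converge to nonconstant solutions $z^1,\dots,z^\ell$. Lower semicontinuity of the dissipation gives $\ell\hbar\le\mathcal A(a)-\mathcal A(b)$. Choose a family with $\ell\ge0$ maximal.

Set $z^0(+\infty)=a$ and $z^{\ell+1}(-\infty)=b$. We claim that $z^j(+\infty)=z^{j+1}(-\infty)$ for $0\le j\le\ell$.

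Suppose these are distinct equilibria $w$ and $w'$. Then $u_\nu$ travels from near $w$ to near $w'$ on a time interval whose distance from all the $t_\nu^i$ tends to infinity. Fix $r>0$ smaller than every $L^2$ distance between distinct equilibria. At some time in that interval, $\|u_\nu-w\|_2=r$. Translating by these times produces another nonconstant limit, which contradicts maximality.

So $z^1,\dots,z^\ell$ form a chain from $a$ to $b$, and Lemma 3 gives $\varepsilon\in J$. This completes the proofs of Theorem A and Corollary B. ∎

## 3. A forcing principle without transversality

Let $K$ be a compact metric space with a continuous flow $\phi_t$. Let $z\mapsto-z$ be an isometric involution that commutes with the flow and has exactly one fixed point, $0$. Let $L:K\to\mathbb R$ be continuous, even, and strictly decreasing along nonconstant orbits.

For a compact symmetric set $Z\not\ni0$, the *genus* $\gamma(Z)$ is the least $m\ge0$ for which there is a continuous odd map $Z\to\mathbb R^m\setminus\{0\}$. We assume the following, for some $\delta>0$ and $n\ge1$.

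* **(H1)** The limits $\alpha(z)$ and $\omega(z)$ of $\phi_tz$ as $t\to-\infty$ and $t\to+\infty$ exist. For each $e$, the map $\alpha$ is continuous on $\{L\circ\alpha=e\}$, and $\omega$ is continuous on $\{L\circ\omega=e\}$.
* **(H2)** $L(0)=0$, and $L<-\delta$ at all other equilibria.
* **(H3)** The set $\Sigma=\{L=-\delta\}$ has genus at least $n$.

By (H2), $\Sigma$ consists of exactly one point from each connecting orbit that starts at $0$.

**Proposition 4.**

1. *$\dim\Sigma\ge n-1$, and $\omega(\Sigma)$ has at least $2n$ elements.*
2. *Suppose that the equilibria are exactly $\pm w_0,\dots,\pm w_{n-1}$ and $w_n=0$, and that $e_j=L(w_j)$ is strictly increasing in $j$. Then for $j>k$ and any signs, the orbits $\pm w_j\to\pm w_k$ form a space of dimension at least $j-k-1$. In particular, such orbits exist.*

*Proof.* We use three facts about compact symmetric sets $Z'\subset Z\subset K\setminus\{0\}$.

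* **(G1)** If $m$ continuous odd functions on $Z$ have no common zero in $Z\setminus Z'$, then $\gamma(Z)\le\gamma(Z')+m$.
* **(G2)** If $Z=Z'\sqcup C\sqcup(-C)$ with $C$ open in $Z$, and $\gamma(Z')\le m<\gamma(Z)$, then $\dim C\ge m$.
* **(G3)** $\gamma(Z)\le\dim Z+1$.

For (G1), extend a map on $Z'$ by Tietze's theorem, take its odd part, and append the $m$ functions.

For (G2) and (G3), recall the extension theorem of dimension theory [23, Chapter VI]. A continuous map from a closed subset of a separable metric space into $S^r$ extends to the whole space if the complement has dimension at most $r$.

In (G2), the case $m=0$ is clear. If $m\ge1$ and $\dim C\le m-1$, an odd map $Z'\to S^{m-1}$ extends over the closed set $Z'\cup C$. It then extends oddly over $Z$, contradicting $\gamma(Z)>m$.

For (G3), cover $Z$ by finitely many pairs of disjoint closed sets $C_i,-C_i$. Build an odd map into $S^{\dim Z}$ by extending in the same way over one pair at a time.

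Next let $w\ne0$ be an equilibrium and $U=\omega^{-1}(w)$. By (H1), the closure of $U$ does not meet $-U$. So
$$g_w(z)=\operatorname{dist}(z,-U)-\operatorname{dist}(z,U)$$
is continuous, odd, and nonzero wherever $\omega(z)=\pm w$. Likewise there is a continuous odd function $g^w$ that is nonzero wherever $\alpha(z)=\pm w$.

*Part 1.* The dimension bound is (G3). If $\omega(\Sigma)$ consists of $N$ pairs $\pm w$, the $N$ functions $g_w$ have no common zero on $\Sigma$. So $N\ge n$.

*Part 2, case $j=n$.* The sign in the labelling of each $w_k$ is arbitrary, so throughout we need only treat plus signs. Let
$$Z_k=\{z\in\Sigma: L(\phi_tz)\ge e_k\text{ for all }t\}.$$
By (G1), the functions $g_{w_i}$ with $i<k$ give $\gamma(Z_k)\ge n-k$. Those with $k<i<n$ give $\gamma(Z_{k+1})\le n-k-1$. By (H1), the set $C=\Sigma\cap\omega^{-1}(w_k)$ is open in $Z_k$. So (G2) gives $\dim C\ge n-k-1$.

*Part 2, case $j<n$.* As $T\to\infty$, the compact sets $\phi_T\{L\le-\delta\}$ decrease to $K'=\{z:\alpha(z)\ne0\}$. A nonvanishing odd map on $K'$ extends to a neighbourhood, and this neighbourhood contains $\phi_T\Sigma$ for large $T$. Hence $\gamma(K')\ge n$.

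Put
$$S=\{z: e_k\le L(\phi_tz)\le e_j\ \ \forall t\},\qquad S'=\{z: e_{k+1}\le L(\phi_tz)\le e_{j-1}\ \ \forall t\}.$$
The functions $g_{w_i}$ $(i<k)$ and $g^{w_i}$ $(j<i<n)$ have no common zero on $K'\setminus S$. The functions $g_{w_i}$ $(k<i<j)$ have none on $S'$. Therefore
$$\gamma(S)\ge j-k+1,\qquad \gamma(S')\le j-k-1 .$$

On $S$ define
$$p(z)=\pm\int_{\mathbb R}\mathrm e^{-|t|}\big(L(\phi_tz)-e_{j-1}\big)_+dt,\qquad q(z)=\pm\int_{\mathbb R}\mathrm e^{-|t|}\big(e_{k+1}-L(\phi_tz)\big)_+dt .$$
The first integral is positive exactly when $\alpha(z)=\pm w_j$, and we give $p$ that sign. The second is positive exactly when $\omega(z)=\pm w_k$, and we give $q$ that sign. By (H1), $p$ and $q$ are continuous. They are odd, so by (G1) the set $Z=\{p=q\}$ has genus at least $j-k$.

We have $Z=S'\sqcup C\sqcup(-C)$ with $C=\{p=q>0\}$. By (G2), $\dim C\ge j-k-1$.

Every point of $C$ lies on an orbit $w_j\to w_k$. Along each such orbit, $p-q$ decreases strictly from a positive limit to a negative one. So $C$ is a cross-section of these orbits, and is homeomorphic to their orbit space. ∎

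## 4. Proof of Theorem C

A *symmetry class* $V$ is the space of continuous functions on $\mathbb T^d$ that satisfy a given list of relations $u\circ g=\pm u$, where the $g$ are isometries. By reflection, the Neumann problem corresponds to the class of functions that are even in each variable. Let $V_-\subset V$ be the span of the eigenfunctions of $-\Delta$ in $V$ with eigenvalue below $\lambda$.

Let $K$ be the set of bounded solutions of the differential equation (TW) on $\mathbb R\times\mathbb T^d$ with $u(t)\in V$ for all $t$. As in Section 2.1, the maximum principle gives $|u|\le1$. So $K$ is compact in $C^\infty_{\rm loc}$. Its elements are real analytic, and translation in $t$ defines a flow on $K$. With $\|\cdot\|$ the $L^2(\mathbb T^d)$ norm, put
$$E(w)=\int_{\mathbb T^d}\Big(\tfrac12|\nabla w|^2-\tfrac\lambda2w^2+\tfrac\lambda4w^4\Big),\qquad L(u)=E(u(0))-\tfrac12\|u_t(0)\|^2 .$$
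Then $\frac d{dt}L(\phi_tu)=-c\|u_t(t)\|^2$. By analyticity, $L$ decreases strictly along nonconstant orbits.

**Proposition 5.** *If $n=\dim V_-\ge1$, then (H1)–(H3) hold for small $\delta>0$.*

*Proof of (H1).* Let $w$ be an equilibrium. The Łojasiewicz–Simon inequality [24] provides $\theta\in(0,\frac12]$ such that
$$|E(y)-E(w)|^{1-\theta}\le C\|\Delta y+\psi(y)\| \tag{4}$$
for all $y$ near $w$ in $C^{2,1/2}$. By compactness of $K$, there is $r>0$ such that (4) holds for $y=u(t)$ whenever $u\in K$ and $\|u(t)-w\|<r$.

Suppose that $L(\phi_tu)\to E(w)$ as $t\to\infty$. Put
$$\ell_j=L(\phi_{2j}u)-E(w),\qquad \delta_j=\ell_j-\ell_{j+1}=c\int_{2j}^{2j+2}\|u_t\|^2dt .$$
The function $u_t$ solves a linear elliptic equation with uniformly bounded coefficients. So at $t=2j+1$ we have $\|u_t\|+\|u_{tt}\|\le C\sqrt{\delta_j}$, and hence $\|\Delta u+\psi(u)\|\le C\sqrt{\delta_j}$.

If $\|u(2j+1)-w\|<r$, then (4) gives $\ell_j\le C\delta_j+C\delta_j^{1/(2-2\theta)}$. Since the $\delta_j$ are bounded, $\ell_j^{1-\theta}\le C\sqrt{\delta_j}$. By concavity of $s\mapsto s^\theta$,
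$$\int_{2j}^{2j+2}\|u_t\|\,dt\le C\sqrt{\delta_j}\le C'(\ell_j^\theta-\ell_{j+1}^\theta).$$
If $\|u(0)-w\|$ and $\ell_0$ are small, summing these bounds shows inductively that $\|u(2j+1)-w\|<r$ for all $j\ge0$. Thus
$$\int_0^\infty\|u_t\|\,dt\le C'\ell_0^\theta . \tag{5}$$

Now take any $u\in K$, and let $w$ be an equilibrium in its $\omega$-limit set. Applying (5) to a late translate close to $w$ shows that $\phi_tu\to w$.

Suppose that $u_\nu\to u$ and that all $u_\nu$ have the same limiting value of $L$ as $u$. Apply (5) to $\phi_Tu_\nu$, and let first $\nu$ and then $T$ tend to infinity. This gives $\omega(u_\nu)\to w$.

The argument for $\alpha$ is the same, with $\ell_j=E(w)-L(\phi_{-2j}u)$.

*Proof of (H2).* A nonzero equilibrium satisfies
$$\int(|\nabla w|^2-\lambda w^2)=-\lambda\int w^4<0, \tag{6}$$
so $E(w)=-\frac\lambda4\int w^4<0$. If $E(w_\nu)\to0$ for nonzero equilibria $w_\nu$, then $w_\nu\to0$. Inequality (4) at $0$ then forces $E(w_\nu)=0$ for large $\nu$, a contradiction.

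*Proof of (H3).* Choose $\rho\in(0,1]$ so small that $E<0$ on the sphere $\{p\in V_-:\|p\|_\infty=\rho\}$. Decrease $\delta$ so that $E<-\delta$ on this sphere.

Suppose that $h:\Sigma\to\mathbb R^{n-1}\setminus\{0\}$ is continuous and odd. By analyticity, restriction embeds $\Sigma$ in $C^1([-1,1]\times\mathbb T^d)$. Extend $h$ to a bounded continuous odd map from this Banach space to $\mathbb R^{n-1}$. Identify $\mathbb R^{n-1}$ with a hyperplane in $V_-$.

For $T>1$ let
$$\mathcal B=\{u\in C^1([-T,T]\times\mathbb T^d):u(t)\in V\text{ for all }t\}.$$
For $(p,u)\in V_-\times\mathcal B$, let $y=\Gamma(p,u)$ be the solution of
$$y_{tt}-cy_t+\Delta y=-\psi(u),\qquad y(-T)=p,\qquad y(T)=0 .$$
By uniqueness and Schauder estimates, $\Gamma$ is an odd compact map into $\mathcal B$. If $u=\Gamma(p,u)$ and $\|p\|_\infty\le\rho$, then $|u|\le1$ by the maximum principle. Hence $\|u\|_{\mathcal B}<R$ for some $R=R(T)$.

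The set
$$O=\{(p,u):\|p\|_\infty<\rho,\ \|u\|_{\mathcal B}<R,\ L(u)>-\delta\}$$
is a bounded symmetric open neighbourhood of the origin. The map
$$(p,u)\mapsto\big(h(u),\,u-\Gamma(p,u)\big)$$
is an odd compact perturbation of the identity, with range in a proper closed subspace. It must vanish somewhere on $\partial O$. Otherwise its Leray–Schauder degree would be odd by Borsuk's theorem, and its range would contain a ball.

At such a zero, $\|u\|_{\mathcal B}<R$ and $L(u)\ge-\delta$. Monotonicity of $L$ gives
$$L(u)\le E(p)-\tfrac12\|u_t(-T)\|^2\le E(p),$$
which excludes $\|p\|_\infty=\rho$. Since the zero lies on $\partial O$, we conclude that $L(u)=-\delta$.

So for every $T$ there is a solution on $[-T,T]$ with $|u|\le1$, $L(u)=-\delta$ and $h(u)=0$. Letting $T\to\infty$ along a subsequence gives $u\in\Sigma$ with $h(u)=0$. This is a contradiction. ∎

Theorem C(1) follows from Propositions 4 and 5.

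For Theorem C(2), it remains to check that $E(w_0)<\dots<E(w_{n-1})$ when $d=1$. The constants $\pm w_0=\pm1$ are the only global minimizers of $E$. For $1\le j<n$, the function $|w_j|$ is the unique positive Dirichlet solution on a nodal interval of length $\pi/j$, so it minimizes the energy there. Rescaling gives
$$E(w_j)=2\min_{y\in H^1_0(0,\pi)}\int_0^\pi\Big(\tfrac{j^2}2y'^2-\tfrac\lambda2y^2+\tfrac\lambda4y^4\Big).$$
The minimizers are nonzero, so this is strictly increasing in $j$. Proposition 4(2) now gives all the stated connections, and monotonicity of $L$ excludes all others. ∎

## 5. Proof of Theorem D

Write $[kl]=\cos kx_1\cos lx_2$. There are 13 modes with $k^2+l^2<12$. So Theorem C(1) gives the family of dimension at least 12.

**Stripes.** Apply Theorem C(2), with $n=4$, to functions of $x_1$ alone and to functions of $x_2$ alone. Each gives 32 connected pairs. Only $0\to1$ and $0\to-1$ occur twice. This yields 62 pairs among 15 equilibria.

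**Other symmetry classes.** Within the Neumann class, define

* $R_{pq}$ by $u(x_1+\pi/p,x_2)=u(x_1,x_2+\pi/q)=-u(x_1,x_2)$;
* $D_p$ by $u(x_1+\pi/p,x_2+\pi/p)=-u(x_1,x_2)$.

A superscript $\pm$ adds the relation $u(x_2,x_1)=\pm u(x_1,x_2)$.

| Class $V$ | Basis of $V_-$ | Sum of dimensions |
|---|---|---|
| $R_{12},R_{21},R_{22},R_{13},R_{31}$ | $[pq]$ for $R_{pq}$ | 5 |
| $R_{11}^+$ | $[11]$, $[13]+[31]$ | 2 |
| $R_{11}^-$ | $[13]-[31]$ | 1 |
| $D_1^\pm$ | $[10]\pm[01]$, $[21]\pm[12]$, $[30]\pm[03]$ | 6 |
| $D_2^\pm$ | $[20]\pm[02]$ | 2 |

Any two of these spaces $V_-$ intersect trivially. Each also intersects trivially the space $V_-$ of either stripe class.

The spectral projection of $-\Delta$ onto eigenvalues below $\lambda$ maps each class $V$ into $V_-$. By (6), it annihilates no nonzero equilibrium. So a nonzero equilibrium in one of the listed classes lies in no other listed class, and in neither stripe class.

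The dimensions sum to 16. Propositions 4(1) and 5 therefore give 32 further equilibria $w$ with $0\to w$. In total we have 94 connected pairs among a set $\mathcal G$ of 47 equilibria. This proves part 1.

**Input from [1].** Theorem 1.2 of [1], with Sections 3.2 and 5.1 there, provides 71 hyperbolic equilibria and their indices. The index of $w$ is the number of positive Neumann eigenvalues of $\Delta+\psi'(w)$. We use three facts about this list:

* none of the 71 has index 1;
* 42 have even index and 29 have odd index;
* each of the 68 nonconstant ones is an endpoint of a connecting orbit.

**Four equilibria outside the list.** Let $w=w_1$ be the one-dimensional equilibrium with one zero, with its sign chosen so that $w\cos x\ge0$. Put $y=1-w^2$ and $s=\min y>0$. The first integral $w'^2=\frac\lambda2(y^2-s^2)$ gives
$$y''+\psi'(w)y=\lambda s^2\le\lambda s\,y .$$
Let $\sigma_0>0>\sigma_1>\cdots$ be the Neumann eigenvalues of $\partial_x^2+\psi'(w)$. Testing the inequality with the positive first eigenfunction gives $\sigma_0\le\lambda s$. Testing $w''+\lambda yw=0$ with $\cos x$ gives
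$$\int_0^\pi w\cos x=\lambda\int_0^\pi yw\cos x>\lambda s\int_0^\pi w\cos x .$$
Hence $\sigma_0<1$.

On the square, the eigenvalues at $w(x_1)$ are $\sigma_j-k^2$ with $j,k\ge0$. So the four equilibria $\pm w(x_1)$ and $\pm w(x_2)$ are hyperbolic of index 1. They belong to $\mathcal G$ but not to the list.

**Counting pairs.** At most $47-4=43$ of the listed equilibria lie in $\mathcal G$. So at least 28 lie outside $\mathcal G$, and these are nonconstant. Each is an endpoint of a connecting orbit. This gives at least 14 further connected pairs, hence at least 108 in all.

**Counting equilibria.** The equilibria are the zeros of $u-(1-\Delta)^{-1}(u+\psi(u))$ in $C([0,\pi]^2)$. Deform $\psi$ to $-u-\lambda u^3$ by lowering its linear coefficient. All zeros satisfy $|u|\le1$ during this deformation, so the total Leray–Schauder degree is 1.

A hyperbolic equilibrium of index $i$ contributes $(-1)^i$. The 75 hyperbolic equilibria identified above contribute $42-29-4=9$. So there is another equilibrium. Since nonzero equilibria come in pairs $\pm w$, there are at least 77. ∎
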